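\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Px}{\mathbb{P}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{The Hunter--Saxton Equation with Lipschitz Noise}
\author{Claude}
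\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Hunter--Saxton equation with transport noise has global conservative and dissipative martingale solutions for every Lipschitz noise coefficient $\sigma$. Existence was previously known for affine $\sigma$. Under a further condition at the zeros of $\sigma$, which holds whenever $\sigma''$ is bounded or $\inf|\sigma|>0$, both solutions are pathwise unique and probabilistically strong. The existence theorem is optimal in two respects. It fails for every modulus of continuity weaker than Lipschitz, and for some smooth Lipschitz $\sigma$ no conservative or dissipative solution is probabilistically strong.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the Hunter--Saxton equation \cite{HS} with Stratonovich transport noise,
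\begin{equation}\label{eq:sHS}
\d q+\pd_x(uq)\,\d t+\pd_x(\sigma q)\circ\d W=\tfrac12q^2\,\d t,\qquad \pd_xu=q,
\end{equation}
for $t\ge0$ and $x\in\R$. Here $W$ is a real Brownian motion, $\sigma=\sigma(x)$, $u(t,-\infty)=0$, and $q(0)=q_0\in L^1(\R)\cap L^2(\R)$.

Holden, Karlsen and Pang \cite{HKP} introduced \eqref{eq:sHS}. Their main result, \cite[Theorem 2.8]{HKP}, gives global conservative and dissipative weak solutions when $\sigma''=0$. They formulate the problem for all $\sigma\in C^2$ with bounded $\sigma'$ and $\sigma''$, and leave open both existence in that class and uniqueness.

We settle both questions, and we find the exact modulus of continuity of $\sigma$ under which solutions always exist.
\begin{itemize}
\item[(1)] For every Lipschitz $\sigma$ there are global conservative and dissipative martingale solutions (Theorem \ref{thm:ex}). The coefficient may be unbounded and may vanish on any closed set.
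\item[(2)] If moreover $|\sigma'-g|\le M\sigma^2$ for some Lipschitz function $g$, both solutions are pathwise unique and exist on any given stochastic basis (Theorem \ref{thm:un}). This covers the whole class of \cite{HKP}, and every Lipschitz $\sigma$ bounded away from zero.
\item[(3)] In (1), the Lipschitz condition cannot be replaced by any weaker modulus of continuity, and martingale solutions cannot be replaced by strong ones (Theorem \ref{thm:opt}).
\end{itemize}

Section \ref{sec:setup} contains the definitions and the precise statements. Section \ref{sec:bounds} proves the main estimate, which Section \ref{sec:ex} uses to construct solutions. In Section \ref{sec:char} we pass from weak solutions back to characteristics, and in Section \ref{sec:un} we deduce uniqueness. The counterexamples are in Section \ref{sec:opt}. Appendix \ref{sec:app} reconciles our definitions with those of \cite{HKP}.

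\subsection{Background and method}
For $\sigma=0$, conservative and dissipative solutions were constructed by Hunter--Zheng \cite{HZ} and, for data of finite energy, by Zhang--Zheng \cite{ZZ}; see also \cite{BC}. Uniqueness proofs by characteristics are due to Dafermos \cite{Daf} in the dissipative case, and to Grunert--Holden \cite{GH} and Gao--Liu--Wong \cite{GLW} in the conservative case.

Two later papers are closest to the stochastic problem. In \cite{HKP2} the characteristic SDE is solved for a given drift with a one-sided gradient bound, as a step towards uniqueness for \eqref{eq:sHS}. Galimberti, Holden, Karlsen and Pang \cite{GHKP} construct dissipative martingale solutions of the related periodic Camassa--Holm equation for $\sigma\in W^{2,\infty}$. We know of no earlier global existence theorem for \eqref{eq:sHS} with nonlinear $\sigma$.

Formally, the position $X$ and the velocity $U=u(t,X)$ of a characteristic satisfy
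\begin{equation}\label{eq:formal}
\d X=U\,\d t+\sigma(X)\circ\d W,\qquad \d U=\frac12\Big(\int_{-\infty}^Xq^2\,\d x\Big)\d t,
\end{equation}
and the energy it carries is multiplied by $Z=\exp(-\int_0^t\sigma'(X)\circ\d W)$. For affine $\sigma$ this factor is independent of $X$, and the equations can be solved explicitly. In general its It\^o form contains $\sigma\sigma''(X)$. The usual energy estimate therefore needs a bound on $\sigma\sigma''$, which fails already for $\sigma(x)=x+\sin x$.

Our starting point is that $U$ is \emph{non-decreasing in time}, by \eqref{eq:formal}. We show that this alone bounds every moment of $Z^{\pm1}$ in terms of the Lipschitz constant of $\sigma$, however large $U$ may be. The proof removes $\sigma\sigma''$ by a corrector, in the tradition of Zvonkin \cite{Zv} and of the It\^o--Tanaka trick \cite{FGP}. For Brownian motion, related estimates are due to F\"ollmer--Protter--Shiryaev \cite{FPS} and Davie \cite{Dav}. Here the noise is degenerate and the drift is random. The corrector has to depend on $U$, and we choose it so that this dependence contributes a term of known sign.

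\section{Solutions and Main Results}\label{sec:setup}

\subsection{Definition of solutions}
Stochastic bases satisfy the usual conditions. We write $\langle\cdot,\cdot\rangle$ for the pairing on $\R$, $q_\pm=\max(\pm q,0)$, and $u_0(x)=\int_{-\infty}^xq_0$. The next definition makes sense whenever $\sigma$ is continuous and $\sigma^2$ is locally Lipschitz, with $\sigma(\sigma\varphi')':=\sigma^2\varphi''+\frac12(\sigma^2)'\varphi'$.

\begin{definition}[Weak solution]\label{def:weak}
Let $W$ be a Brownian motion on a stochastic basis. A weak solution of \eqref{eq:sHS} on $[0,T]$ is an adapted field $u$ such that, almost surely, $u\in C([0,T]\times\R)$, $u(0)=u_0$, $u(t,-\infty)=0$ and $q=\pd_xu\in L^\infty([0,T];L^2(\R))$, and such that
\begin{equation}\label{eq:weak}
\langle q,\varphi\rangle\Big|_0^t=\int_0^t\Big(\big\langle q,u\varphi'+\tfrac12\sigma(\sigma\varphi')'\big\rangle+\tfrac12\langle q^2,\varphi\rangle\Big)\d s+\int_0^t\langle q,\sigma\varphi'\rangle\,\d W
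\end{equation}
for all $\varphi\in C_c^\infty(\R)$ and $t\le T$. A global solution is a solution on every $[0,T]$. We speak of a \emph{martingale solution} if the basis and $W$ are part of the unknown, and of a \emph{strong solution} if $u$ is adapted to the completed filtration of $W$.
\end{definition}

The energy identity that defines conservative solutions in \cite{HKP} contains $\sigma''$, and has no direct meaning for Lipschitz $\sigma$. We use instead the energy flux
\[
\Pi_\lambda(q)=\lambda q\,(|q|-\lambda)_+,\qquad\lambda>0,
\]
which appears in the renormalised equation in \cite[Appendix B]{HKP}. As $\lambda\to\infty$, its positive part measures the energy entering through $q=+\infty$, and its negative part the energy leaving through $q=-\infty$.

\begin{definition}[Conservative and dissipative solutions]\label{def:cd}
A weak solution on $[0,T]$ is \emph{conservative} if, almost surely,
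\[
\lim_{\lambda\to\infty}\iint\Pi_\lambda(q)\,\varphi\,\d x\,\d t=0\qquad\text{for all }\varphi\in C_c([0,T)\times\R).
\]
It is \emph{dissipative} if the same holds with $q_+$ in place of $q$.
\end{definition}

\subsection{Main results}

\begin{theorem}[Existence]\label{thm:ex}
Let $\sigma$ be Lipschitz with constant $L$, and let $q_0\in L^1(\R)\cap L^2(\R)$. Then \eqref{eq:sHS} has a global conservative martingale solution and a global dissipative martingale solution. For all $T>0$ and $\alpha\ge1$, both satisfy
\begin{equation}\label{eq:energy}
\Ex\sup_{t\le T}\|q(t)\|_{L^2}^{2\alpha}\le C(\alpha,L,T)\,\|q_0\|_{L^2}^{2\alpha}.
\end{equation}
\end{theorem}

For uniqueness we assume that there are a Lipschitz function $g$ and a constant $M$ with
\begin{equation}\label{eq:H}
|\sigma'-g|\le M\sigma^2\quad\text{a.e.\ on }\R.\tag{H}
\end{equation}
For Lipschitz $\sigma$, this holds as soon as $\sigma''$ is bounded on $\{|\sigma|<c\}$ for some $c>0$. Indeed, take $g=\chi(\sigma)\sigma'$ with $\chi\in C_c^\infty(-c,c)$ equal to one near zero.

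\begin{theorem}[Well-posedness]\label{thm:un}
Let $\sigma$ be Lipschitz and satisfy \eqref{eq:H}, and let $q_0\in L^1(\R)\cap L^2(\R)$. On every stochastic basis with a Brownian motion, \eqref{eq:sHS} has exactly one global conservative solution and exactly one global dissipative solution. Both are strong and satisfy \eqref{eq:energy}. The dissipative one satisfies $q\le C(\omega,T)/t$ on $(0,T]\times\R$.

If $\sigma\in C^2$ with $\sigma',\sigma''$ bounded, these are conservative and dissipative weak solutions in the sense of \cite{HKP}. The first is unique in that sense. The second is unique in that sense among solutions with $q(t)\to q_0$ in $L^2(\R)$ as $t\downarrow0$.
\end{theorem}

The last proviso is needed: for $\sigma=0$ and $q_0=0$, the weak solution $q=\frac2t\one_{\{0<x<t^2\}}$ is dissipative in the sense of \cite{HKP}. Definition \ref{def:cd} excludes it.

\begin{theorem}[Optimality]\label{thm:opt}
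\leavevmode
\begin{itemize}
\item[(i)] Let $\varpi\colon(0,\infty)\to(0,\infty)$ be non-decreasing, with $\varpi(r)/r\to\infty$ as $r\to0$. There are $q_0\in C_c^\infty(\R)$ and $\sigma\in C_c(\R)\cap C^\infty(\R\setminus\{0\})$, with $\sigma^2$ Lipschitz and $|\sigma(x)-\sigma(y)|\le\varpi(|x-y|)$, such that \eqref{eq:sHS} has no weak solution on any interval $[0,T]$ and any stochastic basis.
\item[(ii)] There are $q_0\in L^1(\R)\cap L^\infty(\R)$ and $\sigma\in C^\infty(\R)$, with $\sigma$, $\sigma'$ and $\sigma\sigma''$ bounded, such that \eqref{eq:sHS} has no strong conservative or dissipative solution on any interval $[0,T]$. Pathwise uniqueness then fails in both classes.
\end{itemize}
\end{theorem}

Thus \eqref{eq:H} cannot be omitted from Theorem \ref{thm:un}. We do not claim that it is the weakest sufficient condition.

\section{The Lagrangian Formulation and A-priori Bounds}\label{sec:bounds}

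From now on $L\ge1$ is a Lipschitz constant of $\sigma$. We let $\varrho_\ep$ be a standard mollifier supported in $[-\ep,\ep]$, and put $\sigma_n=\sigma\star\varrho_{1/n}$.

\subsection{Characteristics with a monotone velocity}\label{sec:mono}
Let $(\Phi_r)_{r\in\R}$ be the flow of $\sigma$, and set
\begin{equation}\label{eq:a}
\phi_t=\Phi_{W_t},\qquad a(t,y)=\frac1{\pd_y\phi_t(y)},\qquad\text{so that}\quad e^{-L|W_t|}\le a\le e^{L|W_t|}.
\end{equation}
In Sections \ref{sec:mono} and \ref{sec:corr}, $\sigma$ is smooth, with bounded derivatives of every positive order. We fix a continuous, adapted, \emph{non-decreasing} real process $U$, and consider
\begin{equation}\label{eq:X}
\d X=U\,\d t+\sigma(X)\circ\d W,\qquad X_0=x.
\end{equation}
For smooth $\rho$ we write
\begin{equation}\label{eq:I}
I_t(\rho)=\int_0^t\rho(X)\circ\d W=\int_0^t\rho(X)\,\d W+\frac12\int_0^t\big((\sigma\rho)'-\sigma'\rho\big)(X)\,\d s,
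\end{equation}
and we put $\Lambda=I(\sigma')$, $J=e^{\Lambda}=\pd_xX$ and $Z=e^{-\Lambda}$. The Doss--Sussmann representation \cite{Doss,Sus} reads
\begin{equation}\label{eq:DS}
X_t=\phi_t(Y_t),\qquad\dot Y=a(t,Y)U,\qquad Z_t=a(t,Y_t)\exp\Big(-\int_0^t\pd_ya(s,Y)\,U\,\d s\Big).
\end{equation}
So $X$ depends smoothly on $(x,U)$, path by path. Its derivative with respect to $U$ in the direction $V$ is
\begin{equation}\label{eq:var}
J_t\int_0^tZ_sV_s\,\d s.
\end{equation}

\begin{proposition}[A-priori bounds]\label{prop:key}
Let $f\in C^\infty(\R)$ satisfy $|f|\le|\sigma|$, and let $\alpha\ge2$. There is $C=C(\alpha,L,T)$ such that, for $0\le s\le t\le T$,
\begin{align}
\Ex\sup_{t\le T}e^{\alpha|\Lambda_t|}&\le C,\label{eq:k1}\\
\Ex\Big|\int_s^tf'(X)\,\d r\Big|^\alpha&\le C|t-s|^{\alpha/2},\label{eq:k2}\\
\Ex\sup_{t\le T}\Big|\int_0^tJf'(X)\,\d r\Big|^\alpha&\le C.\label{eq:k3}
\end{align}
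\end{proposition}

\begin{lemma}[Occupation bounds]\label{lem:occ}
Let $0<\delta<R$, and let $\mathcal I$ be one of the two random intervals $\{t\le T:\delta\le\pm U_t\le R\}$.
\begin{itemize}
\item[(i)] If $0\le\rho\le1$ is lower semicontinuous, then
\[
\Ex\int_{\mathcal I}\rho(X)\,\d t\le\|\rho\|_{L^1}/\delta+4LT\big(\|\rho\|_{L^1}/\delta\big)^{1/2}.
\]
\item[(ii)] For $\rho\in C_c^\infty(\R)$ with $|\rho|\le1$, $\Ex\osc_{\mathcal I}I(\rho)\to0$ as $\|\rho\|_{L^2}\to0$, at a rate depending only on $L,T,\delta,R$.
\end{itemize}
\end{lemma}

\subsection{The corrector}\label{sec:corr}
We make two reductions. First, add to \eqref{eq:X} a term $\ep\,\d W'$, where $W'$ is an independent Brownian motion, and keep the definitions \eqref{eq:I}, $\Lambda=I(\sigma')$ and $J=e^\Lambda$. The It\^o coefficients are locally Lipschitz and of linear growth. Hence $X$ and the integrals above converge as $\ep\to0$, uniformly in probability. By Fatou's lemma it suffices to prove bounds that are uniform in $\ep$. Put
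\[
\vs=(\sigma^2+\ep^2)^{1/2},\qquad\text{so that}\quad|\vs'|\le L,\quad\vs\vs'=\sigma\sigma'.
\]

Second, the stopping time $\inf\{t:U_t\ge0\}$ splits $[0,T]$ into two intervals on which $U$ has one sign. The reflection $x\mapsto-x$ replaces $U$ by $-U$ and leaves $\Lambda$ unchanged. It is therefore enough to estimate increments between stopping times $\tau_1\le\tau_2\le T$, between which $U$ is \emph{non-negative and monotone}.

For $\gamma\in\{0,1\}$ let $D_\gamma\psi=\vs\,\pd_x\psi+\gamma\vs'\psi$. We have $\d J=J(\sigma'\,\d W+\frac12(\vs\vs')'\,\d t)$. So for smooth $\psi=\psi(x,U)$, evaluated at $(X_t,U_t)$, It\^o's formula gives
\begin{equation}\label{eq:ito}
\begin{aligned}
\d(J^\gamma\psi)&=J^\gamma\Big[\big(U\pd_x\psi+\tfrac12D_\gamma^2\psi\big)\d t+\pd_U\psi\,\d U+\d\mathcal M\Big],\\
\d\mathcal M&=(\sigma\pd_x\psi+\gamma\sigma'\psi)\,\d W+\ep\,\pd_x\psi\,\d W'.
\end{aligned}
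\end{equation}
Let $g^*(x)=\sup_{r>0}\frac1r\int_{x-r}^x|g|$ be the one-sided maximal function.

\begin{lemma}[Corrector]\label{lem:corr}
Let $g$ be smooth and bounded, $K\ge2L$ and $\gamma\in\{0,1\}$. There is a smooth $\psi$ on $\R\times[0,\infty)$ such that, on $[\tau_1,\tau_2]$,
\begin{equation}\label{eq:corr}
\tfrac12J^\gamma(\vs g)'(X)\,\d t=\d(J^\gamma\psi)+J^\gamma\big[\beta\,\d t-\d\mathcal M-\pd_U\psi\,\d U\big],
\end{equation}
where
\[
|\psi|\le\frac{g^*}K,\qquad|\beta|\le4Kg^*(X),\qquad\d\langle\mathcal M\rangle\le16g^*(X)^2\,\d t,\qquad|\pd_U\psi|\le\frac{2\|g\|_\infty}{KU}.
\]
If $g$ has a constant sign, then $\pd_U\psi$ has the opposite sign.
\end{lemma}

\begin{proof}
Put $\theta=U/\vs$ and $\kappa=\theta+K$. Define
\[
\psi(x,U)=\int_{-\infty}^xk(x,z)g(z)\,\d z,\qquad k(x,z)=\frac1{\vs(z)}\exp\Big(-\int_z^x\frac{2\kappa+\gamma\vs'}{\vs}\Big).
\]
Since $\vs\pd_x\kappa=-\theta\vs'$ and $\kappa\ge2L$,
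\[
\pd_z\Big(\frac{\vs k}\kappa\Big)=k\Big(2+\frac{\gamma\vs'}\kappa+\frac{\theta\vs'}{\kappa^2}\Big)\ge k,\qquad\pd_z\log k=\frac{2\kappa+(\gamma-1)\vs'}\vs>0.
\]
Thus $k$ is increasing in $z$ and has mass at most $1/\kappa(x)$, so $\kappa|\psi|\le g^*$. By construction
\begin{equation}\label{eq:ode}
D_\gamma\psi+2\kappa\psi=g.
\end{equation}
Hence $|D_\gamma\psi|\le3g^*$, and the bound on $\langle\mathcal M\rangle$ follows.

We may differentiate under the integral sign, because $k\le\vs(z)^{-1}\exp(-3L\int_z^x\vs^{-1})$ and $\vs\ge\ep$. The identity $\pd_Uk=-2k\int_z^x\vs^{-2}$ gives the sign of $\pd_U\psi$. By Fubini's theorem it also gives $\pd_U\psi=-2\int_{-\infty}^xk\,\psi\,\vs^{-1}\,\d z$. Since $|\psi|/\vs\le\|g\|_\infty/U$, the bound on $\pd_U\psi$ follows.

Finally, applying $D_\gamma$ to \eqref{eq:ode} yields $\frac12D_\gamma^2\psi=\frac12D_\gamma g-\kappa D_\gamma\psi+\theta\vs'\psi$. Also $U\pd_x\psi=\theta D_\gamma\psi-\gamma\theta\vs'\psi$. Therefore
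\[
U\pd_x\psi+\tfrac12D_\gamma^2\psi=\tfrac12(\vs g)'-\beta,\qquad\beta=KD_\gamma\psi+(1-\gamma)\vs'\big(\tfrac12g-\theta\psi\big).
\]
Insert this in \eqref{eq:ito}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Apply Lemma \ref{lem:corr} to $g=f/\vs\pm1$. Then $|g|\le2$, $\pm g\ge0$ and $(\vs g)'=f'\pm\vs'$. As $U$ is monotone, the term $\pd_U\psi\,\d U$ is non-negative for one choice of sign and non-positive for the other. Dropping it, we see that $\int_{\tau_1}^tJ^\gamma f'(X)\,\d r$ lies between two processes of the form
\begin{equation}\label{eq:sandwich}
2J^\gamma\psi\Big|_{\tau_1}^t+\int_{\tau_1}^tJ^\gamma\tilde\beta\,\d r-2\int_{\tau_1}^tJ^\gamma\,\d\mathcal M,
\end{equation}
with $|\psi|\le2/K$, $|\tilde\beta|\le17K$ and $\d\langle\mathcal M\rangle\le64\,\d t$.

Take $\gamma=0$, $K=2L$ and $f=\sigma\sigma'/L$. By \eqref{eq:I}, $\sup|\Lambda|$ is then bounded by a constant plus the suprema of finitely many martingales with bounded quadratic variation. This proves \eqref{eq:k1}. For \eqref{eq:k2}, take $\gamma=0$, $[\tau_1,\tau_2]\subset[s,t]$ and $K=2L+(t-s)^{-1/2}$, and use the Burkholder--Davis--Gundy inequality. For \eqref{eq:k3}, take $\gamma=1$ and $K=2L$, and use the same inequality together with \eqref{eq:k1}.
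\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:occ}]
By reflection we may assume that $U\ge\delta$ on $\mathcal I$.

(i) By monotone convergence we may take $\rho\in C_c^\infty$. Let $\psi\ge0$ be the corrector for $g=\rho$, $\gamma=0$ and $K=2L$, at the fixed value $U=\delta$. By \eqref{eq:ode}, $(\vs\psi)'+2\delta\psi/\vs\le\rho$. So $\Psi(x)=\int_{-\infty}^x\psi/\vs$ satisfies
\[
\vs\psi+2\delta\Psi\le\|\rho\|_{L^1}.
\]
Since also $\psi\le1/\kappa\le\vs/\delta$, we have $\psi^2\le\|\rho\|_{L^1}/\delta$. On $\mathcal I$ the drift of $\Psi(X)$ is $U\psi/\vs+\frac12\vs\psi'\ge\frac12\rho-2L\psi$. Integrate over $\mathcal I$ and take expectations.

(ii) Use \eqref{eq:I}, and \eqref{eq:corr} with $\gamma=0$ and $g=\sigma\rho/\vs$. As $g^*\le\rho^*\le1$,
\[
\Ex\osc_{\mathcal I}I(\rho)\le C\,\frac{1+\log(R/\delta)}K+C(1+K\sqrt T)\Big(\Ex\int_{\mathcal I}\rho^*(X)^2\,\d t\Big)^{1/2}.
\]
Choose $K$ large. Then apply (i) and the maximal inequality $\|\rho^*\|_{L^2}\le C\|\rho\|_{L^2}$.
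\end{proof}

\subsection{Passing to a Lipschitz coefficient}
For a continuous non-decreasing $U$, let $\zeta(U)$ be the left end-point of the interval $\{t\ge0:U_t=0\}$ if this interval has positive length. Otherwise let $\zeta(U)=\infty$.

We shall use the following case of \cite[Theorem 2.2]{KP}. If Brownian motions and continuous adapted integrands converge uniformly in probability, then so do the It\^o integrals.

\begin{lemma}[Convergence of Jacobians]\label{lem:conv}
Let $\sigma$ be Lipschitz. Let $(W_n,U_n,X_n)$ be as in \eqref{eq:X} for the coefficient $\sigma_n$, each in its own filtration. Suppose they converge almost surely, locally uniformly, to $(W,U,X)$, and put $\zeta=\zeta(U)$. Then for every $T$:
\begin{itemize}
\item[(i)] $\sigma_n'(X_n)\to\sigma'(X)$ in measure on $\{(\omega,t):t\le T,\ U_t\ne0\}$;
\item[(ii)] $\Lambda_n(\cdot\wedge\zeta)$ converges in probability in $C([0,T])$.
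\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{lem:occ}(i), the expected time that $X_n$ spends in an open set of small measure, while $\delta<|U_n|<R$, is small uniformly in $n$. By Fatou's lemma the same holds for $(X,U)$. Outside an open set of small measure, $\sigma_n'\to\sigma'$ locally uniformly and $\sigma'$ is continuous, by Egorov's theorem. This proves (i).

(ii) Let $I^n$ be the integral \eqref{eq:I} for the $n$th triple. For fixed $m$, the process
\[
I^n(\sigma_m')=\int_0^\cdot\sigma_m'(X_n)\,\d W_n+\frac12\int_0^\cdot(\sigma_n\sigma_m'')(X_n)\,\d t
\]
converges uniformly in probability. So it suffices to show that $I^n(\sigma_n'-\sigma_m')\to0$ in probability, uniformly on $[0,\zeta\wedge T]$, as $n,m\to\infty$.

We may restrict to the event that $|X_n|+|U_n|<R$ on $[0,T]$. There we may replace $\sigma_n'-\sigma_m'$ by $\rho_{nm}=\chi(\sigma_n'-\sigma_m')$, with a fixed cut-off $\chi$. Then $|\rho_{nm}|\le2L$ and $\|\rho_{nm}\|_{L^2}\to0$. By Lemma \ref{lem:occ}(ii), the oscillation of $I^n(\rho_{nm})$ on the two intervals $\{\pm U_n\ge\delta\}$ tends to zero in probability.

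It remains to treat the interval $\{t\le\zeta\wedge T:|U_n|<\delta\}$. The upper limit of its length is at most $|\{t\le\zeta\wedge T:|U|\le\delta\}|$, which tends to zero with $\delta$ by the definition of $\zeta$. By \eqref{eq:I}, \eqref{eq:k2} and Kolmogorov's criterion, $\Ex\|I^n(\rho_{nm})\|_{C^{1/4}([0,T])}\le C$. The oscillation on this interval is therefore small as well.
\end{proof}

\section{Existence of Solutions}\label{sec:ex}

We prove Theorem \ref{thm:ex} for both kinds of solution at once, by setting
\[
\Theta(r)=r\quad\text{(conservative case)},\qquad\Theta(r)=r_+\quad\text{(dissipative case)}.
\]
The aim is to solve \eqref{eq:X} from every initial point $\xi$, with the velocity
\begin{equation}\label{eq:lag}
U(t,\xi)=\int_{-\infty}^\xi w(t,\xi')\,\d\xi',\qquad w=q_0\,\Theta\big(1+\tfrac12q_0A\big),\qquad A=\int_0^tZ\,\d s.
\end{equation}
For affine $\sigma$ these are the explicit formulas of \cite{HKP}. Note that $w$ is a non-decreasing function of $A$.

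\begin{proof}[Proof of Theorem \ref{thm:ex}]
\emph{1. Approximation.} We mollify $\sigma$ and introduce a delay. Put
\[
w_n(t,\xi)=q_0\,\Theta\big(1+\tfrac12q_0A_n((t-1/n)_+,\xi)\big),\qquad U_n=\int_{-\infty}^\xi w_n,\qquad A_n=\int_0^tZ_n\,\d s.
\]
Here $X_n(\cdot,\xi)$ and $Z_n(\cdot,\xi)=e^{-\Lambda_n(\cdot,\xi)}$ are given by \eqref{eq:DS}, with coefficient $\sigma_n$, initial point $\xi$ and velocity $U_n(\cdot,\xi)$. By \eqref{eq:DS}, $Z_n$ is pathwise bounded in $\xi$ as long as $U_n$ is. So these formulas define all quantities recursively on intervals of length $1/n$.

Each $U_n(\cdot,\xi)$ is continuous, adapted and non-decreasing. By \eqref{eq:k1}, all moments of $\cZ_n(\xi)=\sup_{t\le T}e^{|\Lambda_n(t,\xi)|}$ are bounded uniformly in $n$ and $\xi$. By \eqref{eq:var}, $X_n$ is locally absolutely continuous in $\xi$, with
\begin{equation}\label{eq:jn}
j_n:=\pd_\xi X_n=Z_n^{-1}\Big(1+\int_0^tZ_nw_n\,\d s\Big).
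\end{equation}
On $[0,T]$ we have
\begin{equation}\label{eq:nb}
|w_n|\le|q_0|+Tq_0^2\cZ_n,\qquad0\le\pd_tw_n\le q_0^2\cZ_n,\qquad|j_n|\le C(1+q_0^2)\cZ_n^3.
\end{equation}
These bounds and the Cauchy--Schwarz inequality give moduli of continuity, with tight random constants, for $U_n$ in $(t,\xi)$ and locally for $X_n$ in $\xi$. Formulas \eqref{eq:a} and \eqref{eq:DS} give one for $X_n$ in $t$. Hence $(W,U_n,X_n)$ is tight in
\[
C([0,\infty))\times C([0,\infty)\times[-\infty,\infty])\times C([0,\infty)\times\R).
\]

By Skorokhod's theorem we may assume that a subsequence, built in the same way from Brownian motions $W_n$, converges almost surely to some $(W,U,X)$. Then $W$ is a Brownian motion in the augmented filtration of the limit. By \eqref{eq:a} and \eqref{eq:DS}, $X(t,\xi)\to\pm\infty$ as $\xi\to\pm\infty$, locally uniformly in $t$.

\smallskip
\emph{2. Strong convergence.} Let $\zeta(\xi)=\zeta(U(\cdot,\xi))$. By Lemma \ref{lem:conv}, along a further subsequence $\Lambda_n(\cdot\wedge\zeta,\xi)$ converges locally uniformly in time for a.e.\ $(\omega,\xi)$. Call the limit $\Lambda$. By Fatou's lemma, $\cZ=\sup_{t\le T}e^{|\Lambda|}$ obeys the same moment bounds as $\cZ_n$. Put $Z=e^{-\Lambda}$, define $A$ and $w$ as in \eqref{eq:lag}, and set
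\[
j=Z^{-1}\Big(1+\int_0^tZw\,\d s\Big)=Z^{-1}\Theta\big(1+\tfrac12q_0A\big)^2.
\]
Then $w_n\to w$ and $j_n\to j$ for $t\le\zeta$. We show that the restriction $t\le\zeta$ can be removed where $q_0\ne0$.

Consider the conservative case. For a.e.\ $\xi$ with $q_0(\xi)\ne0$ we have $m:=\int_{-\infty}^\xi q_0^2>0$. For $1/n<s<t\le T$,
\[
U_n(t,\xi)-U_n(s,\xi)\ge\frac{t-s}2\int_{-\infty}^\xi\frac{q_0^2}{\cZ_n}\ge\frac{(t-s)\,m^2}{2\int_\R q_0^2\cZ_n}.
\]
The lower limit of the denominator is almost surely finite. So $U(\cdot,\xi)$ is strictly increasing, and $\zeta(\xi)=\infty$.

Consider the dissipative case. By \eqref{eq:nb}, the sequence $(w_n-q_0)/q_0^2$ is bounded in $L^2(\Px\otimes q_0^2\,\d\xi;H^1(0,T))$. A weak limit point gives a version $\bar w$ of $\pd_\xi U$ that is continuous in $t$ and equals $w$ for $t\le\zeta$. For each rational $t$, $\bar w(t,\cdot)=0$ a.e.\ on $\{U(t,\cdot)=0\}$. By continuity, $w(\zeta)=0$ a.e.\ on $\{\zeta<\infty\}$. If also $q_0\ne0$, then $q_0<0$ and $w=j=0$ after $\zeta$. Moreover $w_n(\zeta)\le w_n(t)\le0$ for $t\ge\zeta$, so $w_n\to0$ there. By \eqref{eq:jn} and the moment bounds, $j_n\to0$ there in measure.

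In both cases \eqref{eq:nb} gives uniform integrability. Hence
\begin{equation}\label{eq:wconv}
w_n\to w\quad\text{in }L^1\big(\Omega\times\R;C([0,T])\big),
\end{equation}
and \eqref{eq:lag} holds. On $\{q_0=0\}$, $j_n=Z_n^{-1}$ is non-negative and locally bounded in $L^2(\Omega\times\R)$, so it has non-negative weak limit points. Thus, almost surely and for a.e.\ $t$, $X(t,\cdot)$ is non-decreasing and locally absolutely continuous, with $\pd_\xi X=j$ on $\{q_0\ne0\}$. Consequently,
\begin{equation}\label{eq:h}
w^2=h\,\pd_\xi X,\qquad\pd_tw=\tfrac12h,\qquad\text{where }h=q_0^2Z\,\one_{\{w\ne0\}}.
\end{equation}

\smallskip
\emph{3. The Eulerian solution.} By \eqref{eq:h}, for a.e.\ $t\le T$, and by continuity for all $t\le T$,
\[
|U(t,\xi_2)-U(t,\xi_1)|^2\le\big(X(t,\xi_2)-X(t,\xi_1)\big)\int_{\xi_1}^{\xi_2}q_0^2\cZ\,\d\xi,\qquad\xi_1<\xi_2.
\]
So $u(t,X(t,\xi))=U(t,\xi)$ defines a continuous adapted field, with $u(0)=u_0$ and $u(t,-\infty)=0$. Summing over partitions gives $\|q(t)\|_{L^2}^2\le\int q_0^2\cZ\,\d\xi$ for $q=\pd_xu$. This proves \eqref{eq:energy}. For a.e.\ $(t,\xi)$,
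\begin{equation}\label{eq:cv}
q(t,X)\,\pd_\xi X=w,\qquad q^2(t,X)\,\pd_\xi X=h.
\end{equation}

For $\varphi\in C_c^\infty(\R)$, It\^o's formula and the stochastic Fubini theorem give
\begin{align*}
\int\varphi(X_n)w_n\,\d\xi\,\Big|_0^t={}&\int_0^t\!\!\int\Big(U_n\varphi'(X_n)+\tfrac12\big(\sigma_n(\sigma_n\varphi')'\big)(X_n)\Big)w_n\,\d\xi\,\d s\\
&+\int_0^t\!\!\int\varphi(X_n)\,\pd_sw_n\,\d\xi\,\d s+\int_0^t\!\!\int(\sigma_n\varphi')(X_n)\,w_n\,\d\xi\,\d W_n.
\end{align*}
By \eqref{eq:nb} and \eqref{eq:wconv}, every term converges in probability. For the term containing $\sigma_n'(X_n)$ we use Lemma \ref{lem:conv}(i), and the fact that $w=\pd_\xi U=0$ a.e.\ on $\{U=0\}$. For the term containing $\pd_sw_n$ we use the convergence of Stieltjes integrals against uniformly convergent monotone functions. By \eqref{eq:h} and \eqref{eq:cv}, the substitution $x=X(s,\xi)$ turns the limit into \eqref{eq:weak}.

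\smallskip
\emph{4. The energy flux.} Where $h\ne0$ we have $q(t,X)=Q:=2Z/(A+2/q_0)$. For $\varphi\in C_c([0,T)\times\R)$,
\[
\iint\Pi_\lambda(q_\pm)\varphi\,\d x\,\d t=\int_\R\int_{\{\pm Q>\lambda\}}\lambda\Big(1-\frac\lambda{|Q|}\Big)h\,\varphi(t,X)\,\d t\,\d\xi.
\]
Since $\pd_tA\ge1/\cZ$, the set $\{t\le T:|Q|>\lambda\}$ has measure at most $4\cZ^2/\lambda$. So the inner integral is dominated by $4\|\varphi\|_\infty q_0^2\cZ^3$, which is almost surely integrable.

The inner integral vanishes for large $\lambda$ unless $A+2/q_0$ has a zero $t_*\in(0,T)$. Near such a zero $Q=(2+o(1))/(t-t_*)$, because $Z$ is continuous. In the conservative case, substitute $t=t_*\pm r/\lambda$ and use $\int_0^2(1-r/2)\,\d r=1$. For both signs the inner integral tends to $q_0^2Z(t_*)\varphi(t_*,X(t_*))$. As $\Pi_\lambda(q)=\Pi_\lambda(q_+)-\Pi_\lambda(q_-)$, the solution is conservative. In the dissipative case $h=0$ after $t_*$, so the limit for $q_+$ is zero.
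\end{proof}

\section{From Weak Solutions to Characteristics}\label{sec:char}

We now show that conservative and dissipative solutions must satisfy \eqref{eq:lag}, provided $\sigma$ satisfies \eqref{eq:H} or is smooth.

\subsection{Removing the noise}

\begin{lemma}[Regularity of the flow]\label{lem:H}
Let $\sigma$ be Lipschitz and satisfy \eqref{eq:H}. Then $\sigma_n'=g_n+\sigma_nf_n$ with $g_n,f_n\in C_b^\infty(\R)$, where
\[
|g_n|+|g_n'|+|f_n|\le C,\qquad|f_n|\le C|\sigma_n|,
\]
uniformly in $n$. Moreover $\pd_y\Phi_r$ is jointly continuous, and Lipschitz in $y$ locally uniformly in $r$. The functions $a_n$ associated with $\sigma_n$ converge to $a$ locally uniformly.
\end{lemma}

\begin{proof}
Truncating $g$, we may assume $|g|\le L$. Put $r_n=(\sigma'-g)\star\varrho_{1/n}$ and $d_n=\sigma_n^2+n^{-2}$. Then $|r_n|\le2L$ and $|d_n'|\le Lnd_n$, and \eqref{eq:H} gives $|r_n|+|r_n'|/n\le Cd_n$. The functions
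\[
g_n=g\star\varrho_{1/n}+\frac{r_n}{n^2d_n},\qquad f_n=\frac{\sigma_nr_n}{d_n}
\]
therefore have the stated properties. The flow $\Phi^n$ of $\sigma_n$ satisfies
\[
\log\pd_y\Phi_r^n(y)=\int_0^r\sigma_n'(\Phi^n_s(y))\,\d s=\int_0^rg_n(\Phi_s^n(y))\,\d s+\int_y^{\Phi_r^n(y)}f_n.
\]
For bounded $r$ this is Lipschitz in $(r,y)$, uniformly in $n$. Since $\Phi^n\to\Phi$, the Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

Given a weak solution, set
\[
v(t,y)=u(t,\phi_t(y)),\qquad p=\pd_yv,\qquad b=av,\qquad\text{so that }q(t,\phi_t(y))=ap.
\]
A transformation of this kind was applied to the Camassa--Holm equation in \cite{ABD}. By a \emph{characteristic} we now mean a solution of $\dot Y=b(t,Y)$.

We need the It\^o--Wentzell formula in the following form. Let $\d F(t,r)=F_1\,\d t+F_2\,\d W$, where $F$, $F_2$, $F_1$ are respectively $C^2$, $C^1$, $C^0$ in $r$, with these derivatives locally bounded in $(t,r)$. Then
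\begin{equation}\label{eq:IW}
\d F(t,W_t)=\big(F_1+\tfrac12\pd_r^2F+\pd_rF_2\big)\d t+(F_2+\pd_rF)\,\d W.
\end{equation}
This follows by applying the product rule to $\int F(t,r)\varrho_\ep(W_t-r)\,\d r$ and letting $\ep\to0$.

\begin{lemma}[The transformed equation]\label{lem:trans}
Let $I=(-\infty,x_0)$, with $x_0\le\infty$, be invariant under $\Phi$. Suppose that $\sigma$ is Lipschitz on $(-\infty,x]$ for each $x\in I$, and that $\Phi_r\in W^{2,\infty}_\loc(I)$ locally uniformly in $r$. Then every weak solution almost surely satisfies
\begin{equation}\label{eq:p}
\pd_tp+\pd_y(bp)=\tfrac12ap^2\quad\text{on }[0,T)\times I,\qquad p(0)=q_0.
\end{equation}
Along every characteristic in $I$,
\begin{equation}\label{eq:daf}
v(t,Y_t)=u_0(Y_0)+\frac12\int_0^t\int_{-\infty}^{Y_s}ap^2\,\d y\,\d s.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi\in C_c^\infty(I)$, $\varphi_r=\varphi\circ\Phi_{-r}$ and $D=\sigma\pd_x$. By density in $H^2$, $\varphi_r$ is admissible in \eqref{eq:weak}. We have $\pd_r\varphi_r=-D\varphi_r$, and $\pd_r^2\varphi_r=D^2\varphi_r=(D^2\varphi)\circ\Phi_{-r}$ is continuous in $r$ with values in $L^2$. So \eqref{eq:IW} applies to $F=\langle q(t),\varphi_r\rangle$, with
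\[
F_2=-\pd_rF,\qquad F_1=\tfrac12\pd_r^2F+\langle uq,\varphi_r'\rangle+\tfrac12\langle q^2,\varphi_r\rangle.
\]
All terms with $r$-derivatives cancel. The substitution $x=\phi_t(y)$ gives \eqref{eq:p}.

For \eqref{eq:daf} we follow Dafermos \cite{Daf}. Let $Y^1\le Y^2$ be characteristics. Test \eqref{eq:p} with $\varrho_\ep\star\one_{[Y_t^1,Y_t^2]}$. The error terms are
\[
\int\varrho_\ep(y-Y^i)\big(b(t,y)-b(t,Y^i)\big)p\,\d y.
\]
They are bounded by $C\|\pd_yb\|_{L^2}\|p\|_{L^2}$, with norms taken over $[Y^i-\ep,Y^i+\ep]$, and so tend to zero boundedly. Hence
\[
\frac{\d}{\d t}\big(v(t,Y^2)-v(t,Y^1)\big)=\frac12\int_{Y^1}^{Y^2}ap^2\,\d y.
\]
The field $b$ is continuous, and is $O(|y|^{1/2})$ at $-\infty$. So we can choose characteristics $Y^1$ that tend to $-\infty$ uniformly on $[0,T]$, and then $v(t,Y^1)\to0$.
\end{proof}

In the rest of this section, $\sigma$ is Lipschitz and either satisfies \eqref{eq:H} or is smooth. Then $a$ is continuous and locally Lipschitz in $y$, and Lemma \ref{lem:trans} applies with $I=\R$. We set $\pd_ya=0$ where this derivative does not exist, and put $c=v\,\pd_ya$.

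\begin{lemma}[Defect measures]\label{lem:defect}
For every weak solution there are, almost surely, non-negative Radon measures $m_\pm$ on $[0,T)\times\R$ such that
\begin{equation}\label{eq:m}
\pd_tp_\pm^2+\pd_y(bp_\pm^2)+cp_\pm^2=\pm m_\pm,
\end{equation}
in the weak form with initial data $(q_0)_\pm^2$. The solution is conservative if and only if $m_+=m_-$, and dissipative if and only if $m_+=0$.
\end{lemma}

\begin{proof}
We have $b\in L^\infty_tH^1_\loc$ and $p\in L^\infty_tL^2$. By the commutator lemma \cite[Lemma II.1]{DL}, $\pd_y(b(p\star\varrho_\ep))-\pd_y(bp)\star\varrho_\ep\to0$ in $L^1_\loc$. So for $S\in C^1$ with bounded derivative, \eqref{eq:p} gives
\[
\pd_tS(p)+\pd_y(bS(p))=a\big(pS-\tfrac12p^2S'\big)+c\,(S-pS').
\]
Take $S(p)=p_\pm^2-(p_\pm-\lambda)_+^2$. Then $pS-\frac12p^2S'=\pm\Pi_\lambda(p_\pm)$ and $S-pS'=-(p_\pm\wedge\lambda)^2$. As $\lambda\to\infty$, the non-negative functions $a\Pi_\lambda(p_\pm)$ converge as distributions, and hence vaguely, to measures $m_\pm$ satisfying \eqref{eq:m}.

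Under $x=\phi_t(y)$, the measure $\Pi_\lambda(q_\pm)\,\d x\,\d t$ becomes $a^2\Pi_{\lambda/a}(p_\pm)\,\d y\,\d t$. For $z\ge0$ and $|\lambda'/\lambda-1|\le\ep\le\frac12$,
\[
|\Pi_{\lambda'}(z)-\Pi_\lambda(z)|\le\ep\lambda z^2\one_{\{z>\lambda/2\}}\le8\ep\,\Pi_{\lambda/4}(z).
\]
Use a partition of unity on whose pieces $a$ is nearly constant. It follows that $a^2\Pi_{\lambda/a}(p_\pm)\to a\,m_\pm$ vaguely, which proves the last assertion.
\end{proof}

\subsection{The Lagrangian representation}

\begin{proposition}[Solutions along characteristics]\label{prop:lag}
Let $u$ be a conservative or dissipative solution on $[0,T]$. There is a continuous adapted family of characteristics $Y(t,\xi)$, with $Y(0,\xi)=\xi$, such that the following holds almost surely. With $U=v(t,Y)$, and with $Z$ defined by \eqref{eq:DS}, the identities \eqref{eq:lag} are satisfied. Moreover, for a.e.\ $(t,\xi)$ with $\Theta(1+\frac12q_0A)\ne0$, the function $a(t,\cdot)$ is differentiable at $Y(t,\xi)$.
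\end{proposition}

\begin{proof}
Let $e=p^2$ in the conservative case and $e=p_+^2$ in the dissipative case, with initial value $e_0$. By Lemma \ref{lem:defect},
\begin{equation}\label{eq:e}
\pd_te+\pd_y(be)=-ce.
\end{equation}

\emph{1. Construction of $Y$.} We adapt the energy variable of Bressan--Chen--Zhang \cite{BCZ}. Put
\[
G=b-\int_0^yce\,\d z,\qquad N_0(y)=y+\int_0^ye_0\,\d z.
\]
Fix $\chi\in C_c^\infty$ with integral one. Define $N(t,y)$ by
\[
\pd_yN=1+e,\qquad\langle N(t),\chi\rangle=\langle N_0,\chi\rangle+\int_0^t\langle G-b(1+e),\chi\rangle\,\d s.
\]
By \eqref{eq:e}, $\pd_tN+b\,\pd_yN=G$, with initial value $N_0$. In particular $N\in W^{1,1}_\loc$. Also, $N-y$ is bounded.

Let $\hat y(t,\cdot)$ be the inverse of $N(t,\cdot)$; it is $1$-Lipschitz. Write $\hat b=b(t,\hat y)$ and $\hat G=G(t,\hat y)$. For $\psi\in C_c^\infty(\R)$ and $\Psi(\beta)=\int_\beta^\infty\psi$,
\[
\int\hat y\,\psi\,\d\beta=\int\big(\Psi(N)-\Psi(-\infty)\one_{\{y<0\}}\big)\d y.
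\]
The time derivative of the right-hand side is $\int\psi(N)(b\,\pd_yN-G)\,\d y$. Changing variables back, we get
\begin{equation}\label{eq:yhat}
\pd_t\hat y+\hat G\,\pd_\beta\hat y=\hat b.
\end{equation}
So $\hat y$ has a locally Lipschitz representative, with initial value $N_0^{-1}$.

The function $\hat G$ is locally bounded, and continuous in $\beta$. Locally,
\[
\pd_yG=ap+c-ce\le C(1+e),
\]
so $\hat G$ is locally one-sided Lipschitz in $\beta$. Hence the problem $\dot\beta=\hat G(t,\beta)$, $\beta(0)=N_0(\xi)$, has a unique forward solution. This solution is a non-decreasing, locally Lipschitz function of its initial value. By uniqueness it is adapted.

Put $Y=\hat y(t,\beta)$. Mollify \eqref{eq:yhat} in $\beta$ and evaluate it along $\beta(t)$. The continuity of $\hat G$ and $\hat b$ in $\beta$ gives $\dot Y=b(t,Y)$ in the limit. Since $|b|\le C(1+|y|^{1/2})$, the curves $Y$ and $\beta$ exist on all of $[0,T]$. Each $Y(t,\cdot)$ is non-decreasing, locally absolutely continuous and onto.

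\smallskip
\emph{2. The equations along $Y$.} Let $Y^i=Y(t,\xi_i)$, with $\xi_1<\xi_2$. By \eqref{eq:daf} and the equations for $Y$ and $\beta-Y$, the integrals of $1$, $p$ and $e$ over $[Y^1,Y^2]$ have time derivatives
\[
\int_{Y^1}^{Y^2}(ap+c)\,\d y,\qquad\frac12\int_{Y^1}^{Y^2}ap^2\,\d y,\qquad-\int_{Y^1}^{Y^2}ce\,\d y.
\]
Substitute $y=Y(t,\xi)$, and put $j=\pd_\xi Y$, $w=p(t,Y)j$ and $h=e(t,Y)j$. For a.e.\ $\xi$ these functions have versions that are absolutely continuous in $t$, with
\begin{equation}\label{eq:sys}
\pd_tj=aw+cj,\qquad\pd_tw=\frac a2\,\frac{w^2}j\,\one_{\{j>0\}},\qquad\pd_th=-ch,
\end{equation}
and $(j,w,h)(0)=(1,q_0,e_0)$. Let $E=\exp(-\int_0^tc\,\d s)$, so that $Z=aE$ and $h=e_0E$.

In the conservative case $\pd_tw=\frac12ah=\frac12q_0^2Z$, so $w=q_0(1+\frac12q_0A)$. The same holds in the dissipative case if $q_0\ge0$, because then $w\ge0$.

Suppose the solution is dissipative and $q_0<0$. Then $h=0$, so $w\le0$. Until $j$ first vanishes, \eqref{eq:sys} gives $\pd_t(w^2/j)=-cw^2/j$. Up to that time, therefore, $w^2=q_0^2Ej$ and $w=q_0(1+\frac12q_0A)$. At that time $w=0$. Since $w$ is non-decreasing and non-positive, it then stays zero.

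In all cases $w=q_0\Theta(1+\frac12q_0A)$. Together with $U(t,-\infty)=0$, this gives \eqref{eq:lag}. From $\pd_t(Ej)=Zw$ we get
\begin{equation}\label{eq:qform}
Ej=\Theta\big(1+\tfrac12q_0A\big)^2,\qquad q(t,\phi_t(Y))=\frac{q_0Z}{1+\frac12q_0A}\quad\text{where }j>0.
\end{equation}
Finally, $Y(t,\cdot)$ pushes $j\,\d\xi$ forward to Lebesgue measure. This proves the assertion on differentiability.
\end{proof}

\section{Uniqueness of Solutions}\label{sec:un}

Let $\sigma$ be Lipschitz and satisfy \eqref{eq:H}. For a continuous process $U$, define $X^x[U]$ by the first two formulas of \eqref{eq:DS}, with $Y_0=x$.

\begin{lemma}[Stability of the Jacobian]\label{lem:stab}
Let $U^0,U^1$ be continuous, adapted, non-decreasing and bounded by $R$. For each $\xi$ there is a random variable $C_\xi$, with $\Ex C_\xi\le C(\sigma,R,T)$, such that
\[
\big|\pd_xX_t^x[U^1]-\pd_xX_t^x[U^0]\big|_{x=\xi}\le C_\xi\int_0^t|U^1-U^0|\,\d s
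\]
at all times $t\le T$ at which both derivatives exist.
\end{lemma}

\begin{proof}
We first work with $\sigma_n$ and $U=U^0+\lambda(U^1-U^0)$, where $\lambda\in[0,1]$. By Lemma \ref{lem:H},
\[
\Lambda_t=\int_0^tg_n(X)\,\d W+\frac12\int_0^t(\sigma_ng_n')(X)\,\d s+\int_x^{X_t}f_n-\int_0^tf_n(X)U\,\d s.
\]
So $\Gamma=\pd_x\Lambda$ is given by
\begin{align*}
\Gamma_t={}&\int_0^tJg_n'(X)\,\d W+\frac12\int_0^tJ(\sigma_ng_n')'(X)\,\d s\\
&+J_tf_n(X_t)-f_n(x)-\int_0^tUJf_n'(X)\,\d s.
\end{align*}
Both $\sigma_ng_n'$ and $f_n$ are bounded by $C|\sigma_n|$, so \eqref{eq:k3} applies to them. In the last term we integrate by parts against the bounded monotone process $U$. With \eqref{eq:k1}, this bounds all moments of $\sup_{t\le T}|\Gamma_t|$, uniformly in $n$, $x$ and $\lambda$.

Differentiating \eqref{eq:var} in $x$ gives
\[
\pd_\lambda J_t=J_t\int_0^t(\Gamma_t-\Gamma_s)Z_s(U^1_s-U^0_s)\,\d s.
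\]
This proves the lemma for $\sigma_n$, with $C_{n,x}=2\int_0^1\sup J\,\sup Z\,\sup|\Gamma|\,\d\lambda$.

Average over $x\in[\xi,\xi+1/k]$, to obtain the same inequality for difference quotients. By Lemma \ref{lem:H}, the difference quotients converge as $n\to\infty$. By Fatou's lemma we may take
\[
C_\xi=\liminf_{k\to\infty}\,\liminf_{n\to\infty}\,k\int_\xi^{\xi+1/k}C_{n,x}\,\d x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:un}]
Let $u^0,u^1$ be two solutions of the same kind, with the same $W$ and $q_0$. Apply Proposition \ref{prop:lag} to both. By \eqref{eq:daf}, $U^i$ is non-decreasing in $t$, and continuous in $t$ with values in $L^\infty(\R)$. Since $\pd_ya$ is bounded, $Z^i$ is pathwise bounded above and away from zero on $[0,T]\times\R$.

Fix $R>\|u_0\|_\infty$. Stop both velocities at the first time $\tau_R$ at which one of their supremum norms reaches $R$. Apply Lemma \ref{lem:stab} to the stopped processes $U^i(\cdot,\xi)$. The resulting $C_\xi$ is jointly measurable, and $\int q_0^2C_\xi\,\d\xi<\infty$ almost surely. Put $\Delta(t)=\|U^1(t)-U^0(t)\|_\infty$, and let $t\le\tau_R\wedge T$.

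In the dissipative case, let $t_*(\xi)$ be the first time at which one of the two functions $1+\frac12q_0A^i$ vanishes. In the conservative case let $t_*=\infty$. For a.e.\ $\xi$, $a(s,\cdot)$ is differentiable at $Y^i(s,\xi)$ for a.e.\ $s<t_*$. By dominated convergence in the linear equation for the difference quotients of $Y$, the derivative in Lemma \ref{lem:stab} exists for $t\le t_*$ and equals $1/Z^i$. Hence
\[
|Z^1-Z^0|(t,\xi)\le C(\omega)\,C_\xi\int_0^t\Delta\,\d s,\qquad t\le t_*(\xi).
\]
After $t_*$, one of the $w^i$ is zero and the other is non-increasing in modulus. So for all $t$,
\[
|w^1-w^0|(t,\xi)\le\frac12q_0^2\int_0^{t\wedge t_*}|Z^1-Z^0|\,\d s.
\]
Integrating in $\xi$ gives $\Delta(t)\le C(\omega)\int_0^t\Delta\,\d s$. Thus $U^0=U^1$ up to $\tau_R$, for every $R$. Since $a$ is Lipschitz in $y$, we get $Y^0=Y^1$, and so $u^0=u^1$.

By the Yamada--Watanabe theorem, in the form of \cite[Theorem 1.5]{Kur}, weak existence and pathwise uniqueness imply that the solution is a non-anticipating measurable function of $W$. So Theorem \ref{thm:ex} yields a strong solution on every basis. In the dissipative case, \eqref{eq:qform} gives $q\le2Z/A\le C(\omega,T)/t$. The assertions about the definitions of \cite{HKP} follow from Proposition \ref{prop:rec}.
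\end{proof}

\section{Optimality}\label{sec:opt}

\subsection{Non-existence below the Lipschitz class}
We choose $\sigma$ so that the energy on a characteristic becomes infinite as it approaches the origin.

\begin{proof}[Proof of Theorem \ref{thm:opt}(i)]
\emph{1. The data.} Let $q_0\in C_c^\infty(\R)$ be non-negative and equal to one on $[-2,0]$. For $k\ge1$ choose a non-zero $\eta_k\in C_c^\infty(-2^{1-k},-2^{-k})$ with $0\le\eta_k\le1$. Then choose $L_k$ with $L_k^2\int\eta_k^2\ge4^{k+1}$, and set
\[
\sigma=\sum_{k\ge1}\sigma^k,\qquad\sigma^k(x)=\ep_k\eta_k(x)\sin(L_kx/\ep_k).
\]
On $x<0$ put $D=\sigma\pd_x$, $F=\sigma\sigma'$ and $H(x)=\int_{-\infty}^x(\sigma')^2$. If each $\ep_k$ is small enough, then $\sigma$ is continuous and:
\begin{itemize}
\item[(a)] $\sigma^k$ has modulus of continuity $\min(2\ep_k,2L_kr)\le2^{-k}\varpi(r)$.
\item[(b)] $\int((\sigma^k)')^2\ge4^k$, and hence $H(x)\ge1/|x|$ on $[-\frac12,0)$.
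\item[(c)] $F$, $DF$, $D^2F$, $DH$ and $D^2H$ are bounded by one.
\end{itemize}
For (c), note that each of these functions is a sum of products with one more factor than derivatives. It is therefore $O(\ep_k)$ on the $k$th interval as $\ep_k\to0$.

Suppose that $u$ is a weak solution on $[0,T]$. The flow preserves each dyadic interval, and Lemma \ref{lem:trans} applies with $I=(-\infty,0)$. For $\xi\in(-1,0)$, let $Y(\cdot,\xi)$ be the largest characteristic starting at $\xi$. It is adapted, and non-decreasing in $\xi$. Let $\tau(\xi)$ be the minimum of $T$ and the time at which it reaches $0$, and put $Y=0$ afterwards. By \eqref{eq:daf}, $U=v(t,Y)$ is non-decreasing in $t$. Also $1\le U\le R(\omega)$ before $\tau$, since $u$ is continuous. Define $X$ and $Z$ by \eqref{eq:DS}.

\smallskip
\emph{2. Almost surely, $\int_0^{\tau(\xi)}Z\,\d t<\infty$ for a.e.\ $\xi$.} Fix $t<\tau(\xi)$ and let $\xi'\downarrow\xi$. By maximality, $Y(\cdot,\xi')\to Y(\cdot,\xi)$ uniformly on $[0,t]$. Write $Y'=Y(\cdot,\xi')$, $l=Y'-Y$ and $d=U(\cdot,\xi')-U(\cdot,\xi)$. Let $\underline a$ be the minimum of $a$ on $[Y,Y']$.

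We have $l(0)=d(0)=\xi'-\xi$. By \eqref{eq:daf}, $d$ is non-decreasing, so $l>0$, and $\dot d\ge\frac12\underline a\,d^2/l$. Hence
\[
\frac{\d}{\d t}\log\frac{d^2}l\ge\frac{\underline a-a(Y')}l\,d-\frac{a(Y')-a(Y)}l\,U.
\]
The right-hand side tends to $-\pd_ya(Y)U$, uniformly on $[0,t]$. Therefore
\[
\liminf_{\xi'\downarrow\xi}\frac{d(t)-d(0)}{\xi'-\xi}\ge\frac12\int_0^tZ\,\d s.
\]
Now $d(t)-d(0)$ is at most the increment over $[\xi,\xi']$ of the bounded non-decreasing function $\xi\mapsto\frac12\int_0^T\int_{-\infty}^{Y(s,\xi)}ap^2\,\d y\,\d s$. This function has a finite derivative a.e., which proves the claim.

\smallskip
\emph{3. The contradiction.} Fix $\xi$ with $|\xi|<T/2$ for which $\int_0^\tau Z\,\d t<\infty$ almost surely. Before $\tau$,
\[
\d X=\big(U+\tfrac12F(X)\big)\d t+\sigma(X)\,\d W,\qquad X<0.
\]
The drift is at least $\frac12$, so $\Ex\tau\le2|\xi|<T$. Thus $\{\tau<T\}$ has positive probability. On this event $X_\tau=0$, and $|X_t|\le C(\omega)(\tau-t)^{1/3}$.

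Let $\mathcal V_t=\int_0^t\sigma'(X)^2\,\d s$. Apply It\^o's formula to $H(X)$ and to $F(X)/U$, and use (c). Pathwise on $[0,\tau)$ we obtain
\[
H(X_t)\le R\,\mathcal V_t+O(1),\qquad\int_0^tF'(X)\,\d s=O(1).
\]
By (b), $\mathcal V_t\ge c(\omega)(\tau-t)^{-1/3}$ near $\tau$. By \eqref{eq:I} and the strong law for continuous local martingales,
\[
\log Z_t=-\int_0^t\sigma'(X)\,\d W+\tfrac12\mathcal V_t+O(1)\ge\tfrac14\mathcal V_t
\]
near $\tau$. So $\int_0^\tau Z\,\d t=\infty$ on $\{\tau<T\}$, a contradiction.
\end{proof}

\subsection{A Lipschitz coefficient with no strong solution}
As in Tsirelson's example \cite{Tsi}, we set up infinitely many amplifications accumulating at $t=0$. A periodic packet of energy crosses a patch of noise with the same period. The energy it gains depends sensitively on its velocity, and it changes the velocity of the next packet by a much larger amount.

\begin{proof}[Proof of Theorem \ref{thm:opt}(ii)]
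\emph{1. The data.} For all $k$ beyond a large fixed integer, put
\[
x_k=-4k,\qquad t_k=2^{-k},\qquad\theta_k=\exp\big(-(9/8)^k\big),\qquad\ell_k=\theta_k^{11/4}.
\]
Let $q_0=2^{-k}$ on the \emph{ramp} $[x_k-2,x_k-1]$. The \emph{packet} $B_k$ starts at $x_k$ and consists of $\lceil\theta_k/\ell_k\rceil$ adjacent identical cells. Each cell is made of three intervals, on which $q_0=1$, $-1$ and $0$. The first two have lengths $\frac14\ell_k(1-\frac12t_k)$ and $\frac14\ell_k(1+\frac12t_k)$. The third is chosen so that $(1+\frac12q_0t_k)^2$ has integral $2\pi\ell_k$ over the cell. Elsewhere $q_0=0$.

Define
\[
V_k(t)=\sum_{j\ge k}2^{-j}(1+2^{-j-1}t),\qquad R_k(t,\xi)=\int_{x_k}^\xi\big(1+\tfrac12q_0t\big)^2\d\xi'.
\]
The function $q_0(1+\frac12q_0t_k)$ has mean zero on each cell, and $\frac12\theta_k\le\int_{B_k}q_0^2\le\theta_k$. Hence, for $\xi\in B_k$,
\begin{equation}\label{eq:R}
|\pd_tR_k(t,\xi)|\le\ell_k+\theta_k|t-t_k|,\qquad0\le R_k(t_k,\xi)\le7\theta_k.
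\end{equation}
Where $q_0\ne0$, the number $R_k(t_k,\xi)/\ell_k$ lies in $[0,\frac12]$ modulo $2\pi$. Therefore
\begin{equation}\label{eq:ck}
c_k:=\int_{B_k}q_0^2\,e^{iR_k(t_k,\xi)/\ell_k}\,\d\xi\qquad\text{satisfies}\quad|c_k|\ge\theta_k/4.
\end{equation}

Let $z_k=x_k+\int_0^{t_k}V_k$. Take $\eta\in C_c^\infty(-10,10)$, with $0\le\eta\le1$ and $\eta=1$ on $[-9,9]$, and set
\[
\sigma=\sum_k\sigma^k,\qquad\sigma^k(x)=\ell_k\,\eta\Big(\frac{x-z_k}{\theta_k}\Big)\sin\frac{x-z_k}{\ell_k}.
\]
Then $\sigma^k$ is supported in $I_k=[z_k-10\theta_k,z_k+10\theta_k]$, and
\[
|\sigma^k|\le\ell_k,\qquad|(\sigma^k)'|\le2,\qquad|(\sigma^k)''|\le2/\ell_k.
\]
So $\sigma$ and $q_0$ are as in the statement.

Suppose that $u$ is a strong conservative or dissipative solution on $[0,T]$, with $T\le1$. Let $Y,U,Z$ be given by Proposition \ref{prop:lag}, and put $X=\phi_t(Y)$. Each $X(\cdot,\xi)$ solves \eqref{eq:X}, and $Z=e^{-\Lambda}$.

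We write $\alpha_k=\cO(\beta_k)$ if there is a deterministic $C$ such that, almost surely, $|\alpha_k|\le C^k\beta_k$ for all large $k$. By the Borel--Cantelli lemma, this holds if $\Ex|\alpha_k|\le C^k\beta_k$. Likewise, $\int H_k^2\,\d t=\cO(\beta_k^2)$ implies $\int H_k\,\d W=\cO(\beta_k)$, by stopping the quadratic variation. Factors $C^k$ are negligible against any power of $\theta_k$. In Steps 2 and 3, all assertions hold almost surely for large $k$.

\smallskip
\emph{2. Each packet meets the noise in a short window.} By \eqref{eq:daf}, $U(t,\xi)\to0$ uniformly in $t$ as $\xi\to-\infty$. So $|Y-\xi|\le\frac12$ far to the left. Thus the ramps never meet the support of $\sigma$, and $B_k$ can meet only $I_k$.

Since $\sigma'$ and $\sigma\sigma''$ are bounded, $\int_{B_k}q_0^2\sup_tZ\,\d\xi=\cO(\theta_k)$. By \eqref{eq:lag}, uniformly in $t$ and $\xi\in B_k$,
\begin{equation}\label{eq:UV}
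|U-V_k|+|\pd_t(U-V_k)|=\cO(\theta_k),\qquad U(t,x_k)-V_k(t)=\cO(\theta_{k+1}).
\end{equation}
In particular $U\ge2^{-k}$ on $B_k$. Recall that $\dot Y=aU$. Here $a=1$ outside the intervals $I_j$, and $a\ge e^{-2\sup|W|}\ge2^{-k}$ everywhere. So each characteristic from $B_k$ reaches $I_k$ at time $t_k+\cO(\theta_k)$, and crosses it in time $\cO(\theta_k)$. Hence, for a deterministic $C_0$, the packet meets the noise only during
\[
\cT_k=[s_k,s_k']:=[t_k-C_0^k\theta_k,\;t_k+C_0^k\theta_k].
\]
Before $s_k$ we have $Z=1$ and $X(t,\xi)=X(t,x_k)+R_k(t,\xi)$ on $B_k$.

\smallskip
\emph{3. The effect of one crossing.} For $t\in\cT_k$ define
\begin{align*}
P_k(t)&=X(s_k,x_k)+\int_{s_k}^t\big(U(s_k,x_k)+V_k(r)-V_k(s_k)\big)\d r,\\
\mu_k(t)&=\int_{B_k}q_0^2\,(\sigma^k)'\big(P_k(t)+R_k(t_k,\xi)\big)\,\d\xi,\qquad M_k=\int_{\cT_k}\mu_k\,\d W.
\end{align*}
The functions $P_k$ and $\mu_k$ are known at time $s_k$. By \eqref{eq:R} and \eqref{eq:UV}, on $\cT_k\times B_k$,
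\[
X(t,\xi)-P_k(t)-R_k(t_k,\xi)=\cO(\theta_k^3)+\int_{s_k}^t\sigma^k(X)\,\d W.
\]
The supremum over $\cT_k$ of the last term has expectation at most $C^k\ell_k\theta_k^{1/2}$. Since $|(\sigma^k)''|\le2/\ell_k$, it follows that
\[
\sup_{\cT_k}\Big|\int_{B_k}q_0^2(\sigma^k)'(X)\,\d\xi-\mu_k\Big|=\cO(\theta_k^{5/4}).
\]
Consequently,
\begin{equation}\label{eq:M}
\int_{\cT_k}\int_{B_k}q_0^2(\sigma^k)'(X)\,\d\xi\,\d W=M_k+\cO(\theta_k^{7/4}).
\end{equation}

On $B_k$, $Z$ coincides with $\tilde Z_t=\exp(-\int_{\cT_k\cap[0,t]}(\sigma^k)'(X)\circ\d W)$. The exponent has bounded It\^o coefficients, so
\[
\Ex\sup_t|\tilde Z_t-1|^2+\Ex\Big|\tilde Z_{s_k'}-1+\int_{\cT_k}(\sigma^k)'(X)\,\d W\Big|\le C^k\theta_k.
\]
With \eqref{eq:M}, this gives
\begin{gather*}
\int_{B_k}q_0^2\sup_t|Z-1|\,\d\xi=\cO(\theta_k^{3/2}),\qquad\int_{B_k}q_0^2\sup_t|Z-1|^2\,\d\xi=\cO(\theta_k^2),\\
\int_{B_k}q_0^2(Z-1)\,\d\xi=-M_k+\cO(\theta_k^{7/4})\qquad\text{for }t\ge s_k'.
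\end{gather*}

Insert these estimates in \eqref{eq:lag}. In the dissipative case, $\Theta$ changes $w$ by at most $q_0^2(A-2)_+\le q_0^2\sup_t|Z-1|^2$. The fluctuations of the packets $B_j$ with $j>k$ contribute $\cO(\theta_{k+1}^{3/2})=\cO(\theta_k^{27/16})$. We obtain, with a deterministic number $\bar U_{k-1}$,
\begin{equation}\label{eq:out}
U(s_{k-1},x_{k-1})=\bar U_{k-1}-\tfrac12(s_{k-1}-s_k')M_k+\cO(\theta_k^{27/16}).
\end{equation}

Finally, let $|t-t_k|\le\theta_k$. Then $|P_k(t)-z_k|\le\theta_k$ by \eqref{eq:UV}. By \eqref{eq:R} the cut-off $\eta$ equals one in the definition of $\mu_k$, and so
\begin{equation}\label{eq:mu}
\mu_k(t)=|c_k|\cos\vartheta_k(t),\qquad\vartheta_k=\frac{P_k-z_k}{\ell_k}+\arg c_k.
\end{equation}

\smallskip
\emph{4. Amplification.} Fix $n$. Let $\hat W$ be obtained from $W$ by replacing its increments on $[0,s_n']$ with independent ones. All the quantities above are non-anticipating functions of $W$, and a hat will denote their values at $\hat W$.

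Let $\Omega_k$ be the event that the estimates of Steps 2 and 3 hold for all indices $j\ge k$. Then $\Px(\hat\Omega_k)=\Px(\Omega_k)\to1$. For $j\le n$ put
\[
E_j=\big\{|M_j-\hat M_j|\ge\theta_j^{31/20}\big\}.
\]
Given both paths up to time $s_j$, the variable $M_j-\hat M_j$ is a centred Gaussian. Its variance is
\[
\nu_j=\int_{\cT_j}(\mu_j-\hat\mu_j)^2\,\d t\quad(j<n),\qquad\nu_n=\int_{\cT_n}(\mu_n^2+\hat\mu_n^2)\,\d t.
\]

Let $k<n$ be large, and work on $\Omega_k\cap\hat\Omega_k$. For $j\ge k$, the phases $\vartheta_j$ and $\hat\vartheta_j$ have affine derivatives that are at least $2^{-j-1}/\ell_j$. On $E_{j+1}$, by \eqref{eq:out} and $\frac{31}{20}<\frac{27}{16}$, the difference $\vartheta_j-\hat\vartheta_j$ has a constant derivative of modulus at least
\[
C^{-j}\theta_{j+1}^{31/20}/\ell_j=C^{-j}\theta_j^{-161/160}.
\]
All these frequencies are much larger than $1/\theta_j$. Now
\[
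(\cos\vartheta-\cos\hat\vartheta)^2=1+\tfrac12\cos2\vartheta+\tfrac12\cos2\hat\vartheta-\cos(\vartheta+\hat\vartheta)-\cos(\vartheta-\hat\vartheta).
\]
By integration by parts, each cosine on the right has integral $o(\theta_j)$ over $|t-t_j|\le\theta_j$. By \eqref{eq:ck} and \eqref{eq:mu}, $\nu_j\ge\theta_j^3/32$ on $E_{j+1}$, for $k\le j<n$. In the same way $\nu_n\ge\theta_n^3/32$.

For the conditional Gaussian we have $\Px(\{\nu_j\ge\theta_j^3/32\}\setminus E_j)\le C\theta_j^{1/20}$. Downward induction from $j=n$ gives
\[
\Px(E_k^c)\le2\,\Px(\Omega_k^c)+C\sum_{j\ge k}\theta_j^{1/20}.
\]
Fix $k$ so large that the right-hand side is at most $\frac12$. Then $\Px(E_k)\ge\frac12$ for every $n>k$.

On the other hand, $M_k$ is a Borel function of $W$. As $n\to\infty$, $\hat W\to W$ uniformly, and both have the Wiener law. By Lusin's theorem $\hat M_k\to M_k$ in probability, so $\Px(E_k)\to0$. This contradiction shows that there is no strong solution. By Theorem \ref{thm:ex} and the Yamada--Watanabe theorem, pathwise uniqueness fails.
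\end{proof}

\appendix
\section{Reconciling the Definitions}\label{sec:app}

Let $\sigma\in C^2$, with $\sigma'$ and $\sigma''$ bounded. The weak solutions of \cite[Definition 2.1]{HKP} are those of Definition \ref{def:weak} that also have second moments. Our solutions have them, by \eqref{eq:energy} and \eqref{eq:daf}.

Put $\mathcal B\varphi=\sigma\varphi'-\sigma'\varphi$. A solution is conservative in the sense of \cite[Definition 2.3]{HKP} if, for all $\varphi\in C_c^\infty(\R)$, almost surely and for a.e.\ $t$,
\begin{equation}\label{eq:HKP}
\langle q^2(t),\varphi\rangle=\langle q_0^2,\varphi\rangle+\int_0^t\big\langle q^2,u\varphi'+\tfrac12\mathcal B^2\varphi\big\rangle\,\d s+\int_0^t\langle q^2,\mathcal B\varphi\rangle\,\d W.
\end{equation}
It is dissipative in the sense of \cite[Definition 2.6]{HKP} if $q$ is almost surely bounded above on compact subsets of $(0,\infty)\times\R$.

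\begin{proposition}\label{prop:rec}
Let $u$ be a weak solution.
\begin{itemize}
\item[(i)] It satisfies \eqref{eq:HKP} if and only if it is conservative in the sense of Definition \ref{def:cd}.
\item[(ii)] Suppose it is dissipative in the sense of \cite{HKP}, and $q(t)\to q_0$ in $L^2$ as $t\downarrow0$, almost surely. Then it is dissipative in the sense of Definition \ref{def:cd}. The converse also holds.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{lem:defect}, we must show that \eqref{eq:HKP} is equivalent to \eqref{eq:e} with $e=p^2$. Under either identity, the measures $q^2\,\d x$ and $p^2\,\d y$ have adapted versions that are vaguely continuous in $t$. We use these versions.

The operator $\mathcal B$ generates the group $S_r\varphi=(\varphi\circ\Phi_r)/\pd_y\Phi_r$. With $\psi=S_{W_t}\varphi=a\,\varphi(\phi_t)$, a change of variables gives
\begin{equation}\label{eq:cov}
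\langle q^2,\varphi\rangle=\langle p^2,\psi\rangle,\qquad\langle q^2,u\varphi'\rangle=\langle p^2,b\psi'-c\psi\rangle.
\end{equation}
If \eqref{eq:e} holds, apply \eqref{eq:IW} to $F(t,r)=\langle p^2(t),S_r\varphi\rangle$. With \eqref{eq:cov}, this gives \eqref{eq:HKP}.

Conversely, suppose that \eqref{eq:HKP} holds. It extends to all $\varphi\in C_c^1$ with $\sigma\varphi'\in C^1$. Indeed, by the commutator lemma, the mollifications of such a function satisfy $(\sigma\varphi_\ep')'\to(\sigma\varphi')'$ boundedly and in $L^1$. For $\psi\in C_c^\infty$, the function $S_{-r}\psi$ is of this type, because $\mathcal BS_{-r}\psi=S_{-r}\mathcal B\psi\in C^1$. Apply \eqref{eq:IW} to $F(t,r)=\langle q^2(t),S_{-r}\psi\rangle$. As in Lemma \ref{lem:trans}, the terms with $\mathcal B$ cancel, and \eqref{eq:cov} gives \eqref{eq:e}.

(ii) The local upper bound shows that $m_+$ is carried by $\{t=0\}$. Test \eqref{eq:m} with $\psi(y)(1-t/\tau)_+$, and let $\tau\to0$. Since $p_+^2(t)\to(q_0)_+^2$ in $L^1_\loc$, we get $m_+=0$.

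For the converse, the upper bound was proved in Section \ref{sec:un}. By \eqref{eq:qform} and weak lower semicontinuity, $\|q(t)\|_{L^2}^2\le\int q_0^2Z(t,\xi)\,\d\xi$. The right-hand side tends to $\|q_0\|_{L^2}^2$ as $t\downarrow0$. So the weak convergence $q(t)\rightharpoonup q_0$ is strong.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABD} S.~Albeverio, Z.~Brze\'zniak and A.~Daletskii. Stochastic Camassa--Holm equation with convection type noise. \emph{J. Differential Equations} 276 (2021), 404--432.

\bibitem{BCZ} A.~Bressan, G.~Chen and Q.~Zhang. Uniqueness of conservative solutions to the Camassa--Holm equation via characteristics. \emph{Discrete Contin. Dyn. Syst.} 35 (2015), 25--42.

\bibitem{BC} A.~Bressan and A.~Constantin. Global solutions of the Hunter--Saxton equation. \emph{SIAM J. Math. Anal.} 37 (2005), 996--1026.

\bibitem{Daf} C.~M. Dafermos. Generalized characteristics and the Hunter--Saxton equation. \emph{J. Hyperbolic Differ. Equ.} 8 (2011), 159--168.

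\bibitem{Dav} A.~M. Davie. Uniqueness of solutions of stochastic differential equations. \emph{Int. Math. Res. Not.} (2007), Art. ID rnm124.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{Doss} H.~Doss. Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e Sect. B} 13 (1977), 99--125.

\bibitem{FGP} F.~Flandoli, M.~Gubinelli and E.~Priola. Well-posedness of the transport equation by stochastic perturbation. \emph{Invent. Math.} 180 (2010), 1--53.

\bibitem{FPS} H.~F\"ollmer, P.~Protter and A.~N. Shiryaev. Quadratic covariation and an extension of It\^o's formula. \emph{Bernoulli} 1 (1995), 149--169.

\bibitem{GHKP} L.~Galimberti, H.~Holden, K.~H. Karlsen and P.~H.~C. Pang. Global existence of dissipative solutions to the Camassa--Holm equation with transport noise. \emph{J. Differential Equations} 387 (2024), 1--103.

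\bibitem{GLW} Y.~Gao, H.~Liu and T.~K. Wong. Regularity structure of conservative solutions to the Hunter--Saxton equation. \emph{SIAM J. Math. Anal.} 54 (2022), 423--452.

\bibitem{GH} K.~Grunert and H.~Holden. Uniqueness of conservative solutions for the Hunter--Saxton equation. \emph{Res. Math. Sci.} 9 (2022), Paper No. 19.

\bibitem{HKP} H.~Holden, K.~H. Karlsen and P.~H.~C. Pang. The Hunter--Saxton equation with noise. \emph{J. Differential Equations} 270 (2021), 725--786; arXiv:2003.13984.

\bibitem{HKP2} H.~Holden, K.~H. Karlsen and P.~H.~C. Pang. Strong solutions of a stochastic differential equation with irregular random drift. \emph{Stochastic Process. Appl.} 150 (2022), 655--677.

\bibitem{HS} J.~K. Hunter and R.~Saxton. Dynamics of director fields. \emph{SIAM J. Appl. Math.} 51 (1991), 1498--1521.

\bibitem{HZ} J.~K. Hunter and Y.~Zheng. On a nonlinear hyperbolic variational equation. I. Global existence of weak solutions. \emph{Arch. Ration. Mech. Anal.} 129 (1995), 305--353.

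\bibitem{Kur} T.~G. Kurtz. Weak and strong solutions of general stochastic models. \emph{Electron. Commun. Probab.} 19 (2014), no. 58.

\bibitem{KP} T.~G. Kurtz and P.~Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.} 19 (1991), 1035--1070.

\bibitem{Sus} H.~J. Sussmann. On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.} 6 (1978), 19--41.

\bibitem{Tsi} B.~S. Tsirelson. An example of a stochastic differential equation having no strong solution. \emph{Theory Probab. Appl.} 20 (1975), 416--418.

\bibitem{ZZ} P.~Zhang and Y.~Zheng. Existence and uniqueness of solutions of an asymptotic equation arising from a variational wave equation with general data. \emph{Arch. Ration. Mech. Anal.} 155 (2000), 49--83.

\bibitem{Zv} A.~K. Zvonkin. A transformation of the phase space of a diffusion process that removes the drift. \emph{Math. USSR-Sb.} 22 (1974), 129--149.

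\end{thebibliography}

\end{document}
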